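\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CDiv}{CDiv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\lspan}{span}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pd}{\mathbb{P}}
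\newcommand{\Om}{\mathcal{O}}
\newcommand{\Vm}{\mathcal{V}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\Um}{\mathcal{U}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\Db}{\overline{D}}
\newcommand{\sbar}{\overline{\sigma}}

\begin{document}

\title[The Batyrev--Casagrande inequality]
{The Batyrev--Casagrande inequality\\for Gorenstein Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $X$ be a Gorenstein Fano variety with canonical singularities,
  and let $(X,B)$ be a log canonical Calabi--Yau pair. We prove
  $\rho_X \le 2\dim X + c(X,B)$, where $c(X,B)$ is the complexity of
  the reduced part of $B$. No group action and no factoriality is
  assumed. For toric pairs this is the inequality of Casagrande and
  He--Nill. We deduce it from a sharp bound which does not involve
  $\dim X$: if the dual complex of $(X,B)$ has dimension $d-1$, then
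  the $\Q$-Cartier divisors supported on the reduced part of $B$ form
  a space of dimension at most $3d$. The main tool is a convex cone of
  log canonical valuations, constructed from the Cox ring, which takes
  the place of the valuation cone of a spherical variety.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

Throughout this paper, $X$ is a normal complex projective variety with
canonical singularities such that $-K_X$ is Cartier and ample. We write
$\rho_X$ for its Picard number and $\iota_X$ for its pseudo-index.

The generalized Mukai conjecture (see~\cite{bcdd}) asserts
$\rho_X(\iota_X-1) \le \dim X$ for smooth $X$. It was proven for toric
varieties by Casagrande (see~\cite{cas06}), for symmetric varieties by
Gagliardi and Hofscheier (see~\cite{gh17}), for spherical varieties by
Gagliardi, Hofscheier, and Pearson (see~\cite{ghp}), and recently in
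general (see~\cite{oai}). It gives no information when $\iota_X = 1$.
For smooth $X$, one expects a bound which is linear in $\dim X$ in
this case as well. For toric varieties, the optimal bound is known.

\begin{theorem}[{\cite{cas06,hn}}]
  \label{th:toric}
  If $X$ is toric, then we have $\rho_X \le 2\dim X$.
\end{theorem}

The smooth case was conjectured by Batyrev, and the $\Q$-factorial
case is due to Casagrande. It was extended to $\Q$-factorial
horospherical and spherical varieties in \cite{pas08} and \cite{gsfv}
respectively. Without $\Q$-factoriality, the number of invariant prime
divisors is no longer linearly bounded, and one has to count the
conditions for a divisor to be Cartier. This was achieved only
recently by He and Nill, who ask for a more algebro-geometric proof
(see~\cite[Section~3.2]{hn}).

All of these proofs use a polytope provided by the group action. The
purpose of this paper is to extend Theorem~\ref{th:toric} to every
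$X$, with an error term measuring the distance from the toric case.

\begin{definition}
  A \emph{boundary} on $X$ is an effective $\Q$-divisor $B$ such that
  $(X,B)$ is log canonical and $K_X + B \sim_\Q 0$. If
  $\lfloor B\rfloor$ has $N$ irreducible components, we set
  \begin{align*}
    c(X,B) \coloneqq \dim X + \rank \Cl(X) - N\text{.}
  \end{align*}
  We denote by $d(X,B)$ the codimension of the minimal strata in a dlt
  modification of $(X,B)$, so that the dual complex has dimension
  $d(X,B)-1$ (see Section~\ref{sec:strata}). Finally, $\CDiv(X,B)$ is
  the vector space of $\Q$-Cartier $\Q$-divisors supported on
  $\lfloor B\rfloor$.
\end{definition}

We always have $0 \le d(X,B) \le \dim X$. The number $c(X,B)$ is a
version of the complexity studied in \cite{bmsz}, and it vanishes for
toric pairs. For the set of all Borel-invariant prime divisors in a
complete spherical variety, the same formula gives
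$\dim X - \rank X$, which is the upper bound in the main conjecture of
\cite{gh17}. Our main result is the following.

\begin{theorem}
  \label{th:picard}
  For every boundary $B$ on $X$ we have
  \begin{align*}
    \rho_X \le 2\dim X + c(X,B) - 3\big(\dim X - d(X,B)\big)\text{.}
  \end{align*}
  In particular, we have $\rho_X \le 2\dim X + c(X,B)$.
\end{theorem}

It follows from a statement in which neither $\dim X$ nor $c(X,B)$
appears. The second part is the corresponding form of Mukai's
inequality.

\begin{theorem}
  \label{th:cartier}
  Let $B$ be a boundary on $X$, and let $d \coloneqq d(X,B)$.
  \begin{enumerate}
  \item We have $\dim \CDiv(X,B) \le 3d$.
  \item If $-K_X \sim rH$ for a Cartier divisor $H$ and an integer
    $r \ge 2$, then we have $(r-1)\big(\dim \CDiv(X,B) - d\big) \le d$.
  \end{enumerate}
\end{theorem}

Both inequalities are sharp (see Section~\ref{sec:examples}). As a
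consequence, the Fano compactifications of an open log Calabi--Yau
variety satisfy a uniform bound.

\begin{cor}
  \label{cor:open}
  For every boundary $B$ on $X$ we have
  \begin{align*}
    \rho_X \le 3d(X,B) + \rank\Cl(X \setminus \lfloor B\rfloor)\text{.}
  \end{align*}
  In particular, if $X \setminus \lfloor B\rfloor$ has finite divisor
  class group, then $\rho_X \le 3\dim X$.
\end{cor}

The difficulty is that the dual complex of $(X,B)$ has no global
linear structure, so that convex geometry does not apply to it. For a
spherical variety, the invariant valuations form a convex cone in a
vector space (see~\cite{brg}). We construct the following substitute.

\begin{theorem}
  \label{th:cone}
  Let $B$ be a boundary on $X$. There exist a rational polyhedral
  convex cone $\Vm$ of dimension $d(X,B)$, an injective map
  $\xi \mapsto v_\xi$ from $\Vm$ to the set of real valuations of
  $\C(X)$, an integer $m > 0$, and a nonzero section $\theta$ of
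  $-mK_X$ with the following properties:
  \begin{enumerate}
  \item For rational $\xi$, the valuation $v_\xi$ has log discrepancy
    $0$ with respect to $(X,B)$.
  \item The image contains $\ord_D$ for every component $D$ of
    $\lfloor B\rfloor$.
  \item For every nonzero section $s$ of $-mK_X$, the function
    $\xi \mapsto v_\xi(s/\theta)$ is concave and piecewise linear.
  \end{enumerate}
\end{theorem}

The concave functions in (3) replace the vertices of the moment
polytope. The linear identities of the toric case become
inequalities, and these turn out to have the direction required for
the counting argument.

That counting argument, given in Section~\ref{sec:inequalities}, is
adapted from \cite{hn}. It builds on the levels of Nill and Casagrande
(see~\cite{nill,cas06}), the special facets of {\O}bro
(see~\cite{obro}), and the numerical bases of Fujita
(see~\cite{fujita}). The idea of studying a boundary through the
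singularities of the Cox ring comes from \cite{bmsz} (see also
\cite{ko}). The sections constructed in Section~\ref{sec:levels} are
modeled on the theta functions of \cite{ghkk} and their valuative
independence (see~\cite{cmmm}), although we use no result on theta
functions.

\begin{remark}
  We do not obtain a linear bound for the Picard number of all Fano
  manifolds. Our method does not control the term
  $\rank\Cl(X \setminus \lfloor B\rfloor)$ in
  Corollary~\ref{cor:open}, and it gives nothing when
  $\lfloor B\rfloor = 0$.
\end{remark}

\subsection*{List of general notation}
\begin{description}
\item[$V(x_I)$] closed subscheme defined by the functions $x_i$ for
  $i \in I$,
\item[$x^\alpha$] the monomial $\prod_i x_i^{\alpha_i}$,
\item[$\Om_{Y,W}$] local ring of $Y$ at the generic point of a
  subvariety $W$,
\item[$\Cm^\vee$] dual cone of a cone $\Cm$,
\item[$\tau^\circ$] relative interior of a cone $\tau$.
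\end{description}
An \emph{lc place} is a nonnegative rational multiple of a divisorial
valuation of log discrepancy $0$, or the trivial valuation. Piecewise
linear functions are continuous and have finitely many rational
pieces. A section \emph{vanishes on} a subvariety if it vanishes at
its generic point.

\section{Strata and Cartier divisors}
\label{sec:strata}

We fix a boundary $B$ on $X$ and a $\Q$-factorial dlt modification
$f\colon Y \to X$ (see~\cite[Section~1.4]{kol}). Thus we have
$K_Y + B_Y = f^*(K_X+B)$, the pair $(Y,B_Y)$ is dlt, and every
exceptional divisor is a component of $\lfloor B_Y\rfloor$. We write
$\lfloor B_Y\rfloor = \sum_{i\in\Delta} D_i$ and denote by
$\Delta_X \subseteq \Delta$ the set of indices of the non-exceptional
components.

A \emph{stratum} is an irreducible component of an intersection of
some of the $D_i$, or $Y$ itself. The strata are the centers of the lc
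places of $(Y,B_Y)$. At the generic point of a stratum $W$ the pair
has simple normal crossings, so that
\begin{align*}
  F(W) \coloneqq \{i \in \Delta : W \subseteq D_i\}
\end{align*}
has $\codim W$ elements (see~\cite[Theorem~4.16]{kol}). An lc place
with center $W$ is a monomial valuation, determined by its values on
local equations of the $D_i$ for $i \in F(W)$. We will use Koll\'ar's
theorem on $\Pd^1$-links in the following form.

\begin{theorem}[{\cite[Proposition~4.37 and Theorem~4.40]{kol}}]
  \label{th:link}
  Let $g$ be either $f$ or the morphism $Y \to \Spec\C$. Let $\sigma$
  be a minimal stratum, and let $W$ be a stratum with
  $g(\sigma) \subseteq g(W)$. Then there exist minimal strata
  $\sigma = \sigma_0, \dots, \sigma_l$ with $\sigma_l \subseteq W$ and
  strata $G_1,\dots,G_l$ with $g(G_k) = g(\sigma_k) = g(\sigma)$ such
  that $\sigma_{k-1}$ and $\sigma_k$ are divisors in $G_k$ and are the
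  only strata properly contained in $G_k$.
\end{theorem}

In particular, all minimal strata have the same codimension
$d \coloneqq d(X,B)$. Moreover, if $\sigma$ and $\sigma'$ are minimal
strata with $f(\sigma) \subseteq f(\sigma')$, then
$f(\sigma) = f(\sigma')$.

For $M \in \CDiv(X,B)$, the divisor $f^*M$ is supported on
$\lfloor B_Y\rfloor$, and we write
$f^*M = \sum_{i\in\Delta} \lambda_i(M)D_i$. The linear forms
$\lambda_j$ for $j \in \Delta_X$ span $\CDiv(X,B)^*$. For a stratum
$W$ we set
\begin{align*}
  U_W \coloneqq \lspan_\Q\{\lambda_j : j \in \Delta_X,\
  f(W) \subseteq f(D_j)\}\text{.}
\end{align*}
This space depends only on $f(W)$. Its annihilator consists of those
$M$ whose support does not contain $f(W)$.

\begin{prop}
  \label{prop:rank}
  Let $\sigma$ be a minimal stratum. Then we have
  $\dim U_\sigma \le d$. If $G \supseteq \sigma$ is a stratum of
  codimension at least $d-1$, then $U_G$ is a subspace of codimension
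  at most $1$ in $U_\sigma$.
\end{prop}
\begin{proof}
  Let $W$ be any stratum. If the support of $M$ does not contain
  $f(W)$, then the support of $f^*M$ does not contain $W$. Hence we
  have $\lambda_i \in U_W$ for every $i \in F(W)$. It therefore
  suffices to show that the $\lambda_i$ for $i \in F(\sigma)$ span
  $U_\sigma$.

  Assume $\lambda_i(M) = 0$ for every $i \in F(\sigma)$, and let
  $j \in \Delta_X$ with $f(\sigma) \subseteq f(D_j)$. We apply
  Theorem~\ref{th:link} to $f$ and $W \coloneqq D_j$, and we show by
  induction that $\lambda_i(M) = 0$ for every $i \in F(\sigma_k)$.
  For $k = l$ this gives $\lambda_j(M) = 0$, as required.

  Every $D_i$ meeting $G_k$ contains $\sigma_{k-1}$ or $\sigma_k$, and
  $F(\sigma_k) \setminus F(\sigma_{k-1})$ has at most one element. If
  it is empty, there is nothing to prove. Otherwise, let $i$ be its
  element, so that $D_i \cap G_k = \sigma_k$. As
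  $f(G_k) = f(\sigma_k)$, the fiber of $f|_{G_k}$ has larger dimension
  than the fiber of $f|_{\sigma_k}$ at a general point of $\sigma_k$.
  Hence there is a curve $C \subseteq G_k$ contracted by $f$ which
  meets $\sigma_k$ and is not contained in it. We obtain
  $0 = (f^*M \cdot C) = \lambda_i(M)(D_i \cdot C)$ with
  $(D_i \cdot C) > 0$.
\end{proof}

\section{Cox rings and monomial valuations}
\label{sec:cox}

For small rational $\varepsilon > 0$, the pair
$(X,(1-\varepsilon)B)$ is klt and log Fano, and its crepant pullback
to $Y$ is effective. Hence $Y$ is of Fano type and has a finitely
generated Cox ring (see~\cite[Corollary~1.3.2]{bchm}).

We write $-K_X \sim rH$ with $H$ Cartier and $r \ge 1$ an integer, and
we set $L \coloneqq rf^*H$. Let $\Lambda$ be a finitely generated
group of Weil divisors on $Y$ which maps onto $\Cl(Y)$ and contains
$f^*H$ as well as all components of $B_Y$. In order to avoid torsion,
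we work with the following variant of the Cox ring:
\begin{align*}
  R \coloneqq \bigoplus_{M\in\Lambda} H^0(Y,\Om_Y(M))\,t^M
  \subseteq \C(X)[\Lambda]\text{.}
\end{align*}
Then $\Yb \coloneqq \Spec R$ is a normal affine variety with an action
of the torus $T \coloneqq \Spec\C[\Lambda]$. It contains an open
subset, with complement of codimension at least $2$, which is a
principal $T$-bundle over the smooth locus of $Y$
(see~\cite[Sections~1.3 and~1.6]{coxrings}).

For a subvariety $W \subseteq Y$ meeting the smooth locus, we denote
by $\overline{W} \subseteq \Yb$ the closure of its preimage in this
bundle. In the same way, $B_Y$ defines a $\Q$-divisor $\Bb$ on $\Yb$.
The element $x_i \coloneqq t^{D_i} \in R$ has divisor $\Db_i$. We
identify $R_{mL}$ with $H^0(X,-mK_X)$.

The first assertion of the next lemma is well known
(see~\cite{ko,bmsz}).

\begin{lemma}
  \label{le:lc}
  The pair $(\Yb,\Bb)$ is log canonical, and every $T$-invariant lc
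  place of $(\Yb,\Bb)$ restricts to an lc place of $(Y,B_Y)$.
\end{lemma}
\begin{proof}
  Let $\omega$ be a rational $q$-canonical form on $Y$ with divisor
  $-qB_Y$, and let $\eta$ be an invariant volume form on $T$. Local
  trivializations of the principal bundle show that
  $\omega\otimes\eta^{q}$ has divisor $-q\Bb$ on $\Yb$. Hence
  $K_{\Yb}+\Bb$ is $\Q$-Cartier, and log discrepancies may be computed
  from $\omega\otimes\eta^q$ on any birational model.

  A $T$-invariant divisorial valuation has the form
  \begin{align*}
    w\Big(\sum_M \varphi_Mt^M\Big) =
    \min_M\big(v(\varphi_M)+\gamma(M)\big)\text{,}
  \end{align*}
  where $v$ is a trivial or divisorial valuation of $\C(X)$ and
  $\gamma \in \Hom(\Lambda,\Q)$. Choose a smooth model of $Y$
  extracting $v$ and a smooth toric variety extracting $\gamma$
  (no extraction is needed for a trivial valuation). On their product,
  $w$ is monomial along the extracted divisors. As $\eta$ has simple
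  poles along toric divisors, $w$ and $v$ have the same log
  discrepancy. Both assertions follow, since log canonicity can be
  tested on an equivariant log resolution.
\end{proof}

For $I \subseteq \Delta$ we set
$\Bb_I \coloneqq \Bb - \sum_{j\in\Delta\setminus I}\Db_j$. As the
$\Db_j$ are Cartier, the pair $(\Yb,\Bb_I)$ is log canonical.

\begin{lemma}
  \label{le:reduced}
  Let $W$ be $\Yb$ or a reduced union of lc centers of $(\Yb,\Bb_I)$,
  and let $j \in \Delta\setminus I$. Then $x_j$ is a nonzerodivisor on
  $W$, and the scheme $W \cap V(x_j)$ is a reduced union of lc centers
  of $(\Yb,\Bb_{I\cup\{j\}})$.
\end{lemma}
\begin{proof}
  The case $W = \Yb$ is clear. Otherwise, no component of $W$ lies in
  $\Db_j$, as this would give a negative log discrepancy for
  $(\Yb,\Bb)$. Now both $W$ and $\Db_j$ are unions of lc centers of
  $(\Yb,\Bb_{I\cup\{j\}})$. By a theorem of Ambro and Fujino
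  (see~\cite[Theorem~9.1]{fujino}), an intersection of lc centers is a
  union of lc centers, and a union of lc centers is seminormal.

  It remains to prove reducedness. Let $g \in \C[W]$ with
  $g^2,g^3 \in (x_j)$. The square and the cube of
  $(g,0) \in \C[W]\times\C[\Db_j]$ lie in the seminormal ring
  $\C[W\cup\Db_j]$. Hence so does $(g,0)$, which means $g \in (x_j)$.
  Therefore $(x_j)$ is a radical ideal.
\end{proof}

By induction, $V(x_I)$ is reduced and of pure codimension $|I|$. Let
$\Gamma$ be one of its irreducible components. Then $\Om_{\Yb,\Gamma}$
is regular with regular parameters $x_i$ for $i \in I$. In the
completion, every nonzero element has an expansion
$g = \sum_\alpha g_\alpha x^\alpha$ where every $g_\alpha$ is zero or
a unit. For $c \in \R^I_{\ge0}$ the \emph{monomial valuation} is given
by
\begin{align*}
  w_c(g) \coloneqq \min\{\langle\alpha,c\rangle : g_\alpha \ne 0\}
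\end{align*}
(see~\cite[Proposition~3.1]{jm}). We denote by $v_c$ its restriction
to $\C(X)$.

\begin{lemma}
  \label{le:monomial}
  Let $\Gamma$ be as above.
  \begin{enumerate}
  \item The $\Db_i$ for $i \in I$ are the only components of $\Bb$
    containing $\Gamma$. For rational $c$, the valuation $v_c$ is an
    lc place of $(Y,B_Y)$.
  \item For nonzero $g \in R$, the function $c \mapsto w_c(g)$ is
    concave and piecewise linear.
  \item For a nonzero ideal sheaf $\mathfrak{a}$ on $Y$, the function
    $c \mapsto v_c(\mathfrak{a})$ is piecewise linear.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For rational $c$, the log discrepancy of $w_c$ is
  $-w_c(\Bb-\sum_{i\in I}\Db_i) \le 0$, hence it is $0$. As $w_c$ is
  $T$-invariant, (1) follows from Lemma~\ref{le:lc}. The function in
  (2) is a minimum of finitely many integral linear forms. For (3),
  take a very ample $A \in \Lambda$ such that $\mathfrak{a}(A)$ is
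  globally generated. Then
  $v_c(\mathfrak{a}) = \min_s w_c(s) - \min_{s'} w_c(s')$, where $s$
  and $s'$ run through bases of $H^0(Y,\mathfrak{a}(A))$ and $R_A$
  respectively.
\end{proof}

\section{Levels}
\label{sec:levels}

In this section, we fix a minimal stratum $\sigma$ and write
$F \coloneqq F(\sigma)$. In the toric case, the following number is
the lattice distance from a vertex of the moment polytope to a facet.

\begin{definition}
  For $j \in \Delta$, the \emph{level} of $D_j$ at $\sigma$ is
  \begin{align*}
    a_j(\sigma) \coloneqq \sup\Big\{\tfrac{1}{k}\ord_{D_j}(s) :
    \text{$k>0$ and $s \in R_{kL}$ does not vanish on $\sigma$}\Big\}
    \text{.}
  \end{align*}
\end{definition}

As $-K_X$ is ample, we have $a_j(\sigma) = 0$ if and only if
$f(\sigma) \subseteq f(D_j)$. Our aim is to show that the levels are
integers and that a single section attains all of them.

The variety $\sbar$ is a component of $V(x_F)$. By
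Lemma~\ref{le:reduced}, the scheme $\sbar \cap V(x_I)$ is reduced for
every $I \subseteq \Delta\setminus F$, and its components are
components of $V(x_{F\cup I})$. At the generic point of such a
component, $\sbar$ is regular with regular parameters $x_i$ for
$i \in I$.

\begin{lemma}
  \label{le:trivial}
  Let $I \subseteq \Delta\setminus F$, let $\Gamma$ be a component of
  $\sbar\cap V(x_I)$, and let $c \in \Q^I_{\ge0}$. Then the monomial
  valuation $\overline{w}_c$ of $\C(\sbar)$ at $\Gamma$ is trivial on
  $\C(\sigma)$.
\end{lemma}
\begin{proof}
  For rational $\varepsilon \ge 0$, let $w^\varepsilon$ be the
  monomial valuation of $\C(\Yb)$ at $\Gamma$ with weights $1$ on $F$
  and $\varepsilon c$ on $I$. Let $v^\varepsilon$ be its restriction
  to $\C(X)$. The center of $v^0$ on $Y$ is $\sigma$. By
  Lemma~\ref{le:monomial}, for small $\varepsilon$ the center of
  $v^\varepsilon$ is a stratum contained in $\sigma$, hence equal to
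  $\sigma$.

  A unit $\varphi \in \Om_{Y,\sigma}$ is a quotient of two elements of
  $\Om_{\Yb,\Gamma}$ which do not vanish on $\sbar$. For small
  $\varepsilon > 0$ we therefore have
  $0 = w^\varepsilon(\varphi) =
  \varepsilon\,\overline{w}_c(\varphi|_\sigma)$.
\end{proof}

Let $j \notin F$, and let $P$ be a component of $\sbar\cap V(x_j)$.
Such a component exists because $R_{-D_j} = 0$, so that $x_j$ is not
invertible on $\sbar$. Since $Y$ is smooth at the generic point of
$\sigma$, every $M \in \Lambda$ is the degree of a nonzero homogeneous
rational function on $\sbar$, which is unique up to a factor in
$\C(\sigma)^*$. By Lemma~\ref{le:trivial}, its order along $P$ depends
only on $M$. This defines a homomorphism
$\beta_P\colon \Lambda \to \Z$ with
\begin{align}
  \label{eq:beta}
  \beta_P(D_j) = 1\text{,} &&
  \beta_P(D_k) = 0 \quad\text{for $k \in \Delta\setminus(F\cup\{j\})$.}
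\end{align}

From now on, we fix $m > 0$ such that $-mK_X$ is globally generated
and has a section $s_B$ with divisor $mB$.

\begin{prop}
  \label{prop:levels}
  The vector $a \coloneqq (a_j(\sigma))_{j\in\Delta}$ has entries in
  $r\Z$. There exist a component $\Gamma \subseteq \sbar$ of
  $V(x_\Delta)$ and a section $\theta_\sigma = x^{ma}b \in R_{mL}$
  such that $b \in R$ does not vanish on $\Gamma$. For the monomial
  valuations $w_c$ at $\Gamma$ and every $s \in R_{kL}$ which does not
  vanish on $\sigma$, we have
  \begin{align}
    \label{eq:extremal}
    \tfrac{1}{k}w_c(s) \le \langle a,c\rangle =
    \tfrac{1}{m}w_c(\theta_\sigma)\text{.}
  \end{align}
\end{prop}
\begin{proof}
  We set $a'_j \coloneqq 0$ for $j \in F$ and
  $a'_j \coloneqq \min_P \beta_P(L) \in r\Z$ for $j \notin F$, where
  $P$ runs through the components of $\sbar\cap V(x_j)$. Let
  $0 \ne s \in \C[\sbar]_{kL}$ and $j \notin F$. As
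  $\sbar \cap V(x_j)$ is reduced, we have
  \begin{align}
    \label{eq:div}
    \text{$x_j^e$ divides $s$ in $\C[\sbar]$} \iff e \le ka'_j\text{.}
  \end{align}
  By~\eqref{eq:beta}, division by $x_j$ does not change the orders
  along the components belonging to other indices. Hence we can write
  $s = x^{ka'}b_s$ with $b_s \in \C[\sbar]$.

  Suppose that $b_s$ lies in the ideal generated by the $x_j$ for
  $j \notin F$. We write $b_s = \sum x_jb_j$ with homogeneous terms of
  the same degree. Then some $x^{ka'}x_jb_j$ is a nonzero element of
  degree $kL$, contradicting~\eqref{eq:div}. As this ideal is radical,
  there is a component of $\sbar\cap V(x_\Delta)$ on which $b_s$ does
  not vanish.

  We apply this to one nonzero element of degree $mL$, call the
  resulting component $\Gamma$, lift $b_s$ to a homogeneous element
  $b \in R$, and set $\theta_\sigma \coloneqq x^{ma'}b$. This section
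  shows $a \ge a'$, while~\eqref{eq:div} shows $a \le a'$.

  Finally, let $s \in R_{kL}$ not vanish on $\sigma$. The restriction
  of $s^m/\theta_\sigma^k$ to $\sbar$ lies in $\C(\sigma)^*$ and
  equals $b_s^m/b^k$. Lemma~\ref{le:trivial}, applied to $\Gamma$ with
  all weights equal to $1$, shows that $b_s$ does not vanish on
  $\Gamma$. Hence $x^{ka}$ occurs in the expansion of $s$ at $\Gamma$,
  which gives~\eqref{eq:extremal}.
\end{proof}

\section{Valuation cones}
\label{sec:cones}

We keep the minimal stratum $\sigma$ and fix $\Gamma$ and
$\theta \coloneqq \theta_\sigma$ as in Proposition~\ref{prop:levels}.
We then have a valuation $v_c$ of $\C(X)$ for every
$c \in \R^\Delta_{\ge0}$. Let $\Lambda_\Gamma \subseteq \Lambda$ be
the subgroup generated by the degrees of the homogeneous elements of
$R$ which do not vanish on $\Gamma$. We define
\begin{align*}
  S \coloneqq \{(\gamma(D_i))_{i\in\Delta} :
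  \gamma \in \Hom(\Lambda/\Lambda_\Gamma,\R)\}\text{,} &&
  \Nm \coloneqq \R^\Delta/S\text{,}
\end{align*}
and denote by $\xi_i \in \Nm$ the images of the standard basis
vectors.

\begin{prop}
  \label{prop:chart}
  We have $v_c = v_{c'}$ if and only if $c'-c \in S$. The vectors
  $\xi_i$ for $i \in F$ form a basis of $\Nm$.
\end{prop}
\begin{proof}
  Assume $v_c = v_{c'}$. Then $w_{c'}(g)-w_c(g)$ depends only on the
  degree of the homogeneous element $g$. This defines a homomorphism
  $\gamma\colon \Lambda\to\R$ which vanishes on $\Lambda_\Gamma$ and
  satisfies $\gamma(D_i) = c'_i-c_i$.

  Conversely, assume that such a $\gamma$ is given. We localize $R$ at
  the homogeneous elements which do not vanish on $\Gamma$. As
  $V(x_\Delta)$ is reduced, every homogeneous element of this
  localization is a unit or lies in the ideal generated by the $x_i$.
  Applying this repeatedly, we obtain for every nonzero homogeneous
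  $g \in R$ an expansion $\sum g_\alpha x^\alpha$ whose terms are
  homogeneous of the same degree as $g$. For $g_\alpha \ne 0$ we have
  $\deg g_\alpha \in \Lambda_\Gamma$, hence
  $\langle\alpha,c'-c\rangle = \gamma(\deg g)$. It follows that
  $w_{c'}(g) = w_c(g)+\gamma(\deg g)$. Every element of $\C(X)^*$ is a
  quotient of two homogeneous elements of the same degree, so that
  $v_c = v_{c'}$.

  Let $j \notin F$, and let $P$ be a component of $\sbar\cap V(x_j)$
  containing $\Gamma$. Then $\beta_P$ vanishes on $\Lambda_\Gamma$,
  and~\eqref{eq:beta} gives
  \begin{align}
    \label{eq:xi}
    \xi_j = -\sum_{i\in F}\beta_P(D_i)\,\xi_i\text{.}
  \end{align}
  On the other hand, the $v_c$ with $c$ supported on $F$ are the
  monomial valuations of $Y$ at $\sigma$, which are pairwise distinct.
  Hence the $\xi_i$ for $i \in F$ are linearly independent.
\end{proof}

\begin{definition}
  We call $\Vm \coloneqq \cone(\xi_i : i \in \Delta) \subseteq \Nm$
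  the \emph{valuation cone} associated to $\Gamma$. If $\xi \in \Vm$
  is the image of $c \in \R^\Delta_{\ge0}$, we write
  $v_\xi \coloneqq v_c$. For nonzero $s \in R_{mL}$ we set
  \begin{align*}
    g_s(\xi) \coloneqq \tfrac{1}{m}v_\xi(s/\theta) =
    \tfrac{1}{m}w_c(s) - \langle a,c\rangle\text{.}
  \end{align*}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{th:cone}]
  By Proposition~\ref{prop:chart}, the cone $\Vm$ has dimension $d$
  and the map $\xi \mapsto v_\xi$ is well defined and injective. By
  construction, we have $v_{\xi_i} = \ord_{D_i}$. Concavity and
  piecewise linearity descend along the linear surjection
  $\R^\Delta_{\ge0} \to \Vm$. Hence (1) and (3) follow from
  Lemma~\ref{le:monomial}.
\end{proof}

We now extract the information needed in the next section. The cone
$\Cm$ below plays the role of the maximal cone of a fan corresponding
to the point $f(\sigma)$. It need not be simplicial.

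\begin{prop}
  \label{prop:local}
  There exist a linear form $h$ and a finite set $\Um$ of linear forms
  on $\Nm$ with the following properties:
  \begin{enumerate}
  \item For $j \in \Delta_X$ we have $\xi_j \ne 0$ and
    $h(\xi_j) = 1-a_j(\sigma)$.
  \item The form $h$ lies in the interior of
    $\cone(\Um) \subseteq \Nm^*$.
  \item If $a_j(\sigma) = 0$, then $u(\xi_j) \ge 0$ for every
    $u \in \Um$.
  \item For every $u \in \Um$ there exist a stratum $G_u$ of
    codimension at least $d-1$ and minimal strata
    $\sigma'_u,\sigma_u \subseteq G_u$ such that
    $f(\sigma'_u) = f(\sigma)$ and
    \begin{align*}
      u(\xi_j) \ge a_j(\sigma_u)-a_j(\sigma)
      \quad\text{for every $j \in \Delta$.}
    \end{align*}
  \end{enumerate}
\end{prop}
\begin{proof}
  Let $\Cm \subseteq \Vm$ be defined by the inequalities $g_s \ge 0$,
  where $s$ runs through a basis of $R_{mL}$. As the $g_s$ are concave
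  and piecewise linear, $\Cm$ is a rational polyhedral convex cone.
  Let $\xi \in \Vm$ be rational, and let $z$ be the center of $v_\xi$
  on $X$. We claim
  \begin{align}
    \label{eq:C}
    \xi \in \Cm \iff \text{$\theta$ does not vanish on $z$}
    \iff f(\sigma) \subseteq z\text{.}
  \end{align}
  The first equivalence holds because $-mK_X$ is globally generated.
  If $f(\sigma) \subseteq z$, then $\theta$ does not vanish on $z$.
  Conversely, assume that $\theta$ does not vanish on $z$.
  By~\eqref{eq:extremal}, a pluri-anticanonical section which does not
  vanish on $f(\sigma)$ does not vanish on $z$ either. As $-K_X$ is
  ample, we obtain $f(\sigma) \subseteq z$.

  In particular, $\Cm$ contains every $\xi_j$ with $a_j(\sigma) = 0$
  and is full-dimensional. The set $\Um$ will consist of one inner
  normal for every facet of $\Cm$. Then we have
  $\cone(\Um) = \Cm^\vee$, and (3) holds.

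  We set $h \coloneqq g_{s_B}$. The divisor of $s_B$ on $\Yb$ is
  supported on $\Bb$. By Lemma~\ref{le:monomial}(1), the element $s_B$
  is a monomial times a unit in $\Om_{\Yb,\Gamma}$, so that $h$ is
  linear. Since $v_{\xi_j} = \ord_{D_j}$, we obtain (1). For rational
  $\xi \in \Cm\setminus\{0\}$ we have $h(\xi) = v_\xi(B)$
  by~\eqref{eq:C}. As $v_\xi$ is a nontrivial lc place of $(X,B)$,
  this is its log discrepancy with respect to $(X,0)$, which is
  positive. Hence $h$ is positive on $\Cm\setminus\{0\}$, which
  gives (2).

  It remains to scale the normals so that (4) holds. If a facet of
  $\Cm$ lies in the boundary of $\Vm$, then every inner normal $u$ is
  nonnegative on $\Vm$, and we take $G_u$, $\sigma'_u$, and $\sigma_u$
  to be $\sigma$.

  For the other facets, we choose a rational fan with support $\Vm$,
  containing a subdivision of $\Cm$, on whose cones the following
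  finitely many functions are linear: the functions
  $\xi \mapsto v_\xi(\mathfrak{a})$ for the ideal sheaves
  $\mathfrak{a}$ of the proper strata, and the functions
  $g_{\theta_{\sigma'}}$ for the minimal strata $\sigma'$. For a cone
  $\tau$ of this fan, the valuations $v_\xi$ for rational
  $\xi \in \tau^\circ$ have a common center $Z(\tau)$ on $Y$, which is
  a stratum. If $\mu$ is a face of $\tau$, then
  $Z(\tau) \subseteq Z(\mu)$. These valuations are determined by their
  values on the ideals of the $D_i$ for $i \in F(Z(\tau))$, which are
  linear in $\xi$. As $\xi \mapsto v_\xi$ is injective, we obtain
  \begin{align}
    \label{eq:codim}
    \codim Z(\tau) \ge \dim\tau\text{.}
  \end{align}

  Now consider a facet of $\Cm$ meeting the interior of $\Vm$. It
  contains a $(d-1)$-dimensional cone $\mu$ of the fan which is a
  common face of two maximal cones $\tau' \subseteq \Cm$ and
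  $\tau \not\subseteq \Cm$. By~\eqref{eq:codim}, the strata $Z(\tau')$
  and $Z(\tau)$ are minimal, and $Z(\mu)$ has codimension at least
  $d-1$. By~\eqref{eq:C} and Theorem~\ref{th:link}, we have
  $f(Z(\tau')) = f(\sigma)$.

  Let $\theta' \coloneqq \theta_{Z(\tau)}$, and let $u$ be the linear
  form which agrees with $g_{\theta'}$ on $\tau$. Neither $\theta$ nor
  $\theta'$ vanishes on $Z(\mu)$, so that $u$ is zero on $\mu$. On
  $Z(\tau)$ the section $\theta$ vanishes by~\eqref{eq:C} while
  $\theta'$ does not, so that $u$ is negative on $\tau^\circ$. Hence
  $u$ is an inner normal of our facet. As $g_{\theta'}$ is concave, we
  have $u \ge g_{\theta'}$ on all of $\Vm$. In particular, we have
  \begin{align*}
    u(\xi_j) \ge g_{\theta'}(\xi_j) = a_j(Z(\tau))-a_j(\sigma)\text{.}
  \end{align*}
  Thus (4) holds with $G_u \coloneqq Z(\mu)$,
  $\sigma'_u \coloneqq Z(\tau')$, and $\sigma_u \coloneqq Z(\tau)$.
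\end{proof}

\section{The inequalities}
\label{sec:inequalities}

In this section, we prove the remaining results from the introduction.
If $d = 0$, then $\CDiv(X,B) = 0$, so that for
Theorem~\ref{th:cartier} we may assume $d \ge 1$.

A subset $J \subseteq \Delta_X$ is called a \emph{numerical basis} if
the $\lambda_j$ for $j \in J$ form a basis of $\CDiv(X,B)^*$. We
choose a minimal stratum $\sigma$ and a numerical basis $J$ such that
\begin{align}
  \label{eq:min}
  \sum_{j\in J} a_j(\sigma)
\end{align}
is as small as possible. We write $J = J_0 \cup J_1 \cup J_2$, where
the level $a_j(\sigma)$ is $0$, $1$, and at least $2$ respectively.

The $\lambda_j$ for $j \in J_0$ form a basis of $U_\sigma$. Otherwise,
we could exchange an element of $J\setminus J_0$ for an index of level
$0$, which would decrease~\eqref{eq:min}. By
Proposition~\ref{prop:rank}, we obtain
\begin{align}
  \label{eq:zero}
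  |J_0| \le d\text{.}
\end{align}

We apply Proposition~\ref{prop:local} to $\sigma$. By
Proposition~\ref{prop:rank}, for every $u \in \Um$ the space $U_{G_u}$
has codimension at most $1$ in both $U_\sigma = U_{\sigma'_u}$ and
$U_{\sigma_u}$. Using Carath\'eodory's theorem, we write
\begin{align*}
  h = p_1u_1 + \dots + p_\ell u_\ell
\end{align*}
with $p_k > 0$ and linearly independent $u_k \in \Um$. In particular,
we have $\ell \le d$.

\begin{prop}
  \label{prop:far}
  We have $\sum_{j \in J\setminus J_0}(a_j(\sigma)-1) \le \ell$.
\end{prop}
\begin{proof}
  Let $\xi \coloneqq \sum_{j\in J\setminus J_0}\xi_j$. The left-hand
  side is $-h(\xi)$, so that it suffices to show $-p_ku_k(\xi) \le 1$
  for every $k$. We write $u \coloneqq u_k$.

  Choose a basis of $U_{G_u}$ among the $\lambda_j$ with
  $j \in \Delta_X$ and $f(G_u) \subseteq f(D_j)$. These indices have
  level $0$ at $\sigma_u$. If necessary, we extend it to a basis of
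  $U_\sigma$ by one form $\lambda_i$ with $i \in \Delta_X$ and
  $a_i(\sigma) = 0$. Replacing $J_0$ with the chosen indices gives a
  numerical basis, whose sum of levels at $\sigma_u$ is at
  least~\eqref{eq:min}. By Proposition~\ref{prop:local}(4), we obtain
  \begin{align*}
    0 \le a_i(\sigma_u) +
    \sum_{j\in J\setminus J_0}\big(a_j(\sigma_u)-a_j(\sigma)\big)
    \le u(\xi_i) + u(\xi)\text{.}
  \end{align*}
  If no extension is necessary, the terms involving $i$ are absent,
  and we get $u(\xi) \ge 0$. Otherwise, parts (1) and (3) of
  Proposition~\ref{prop:local} give
  \begin{align*}
    -p_ku_k(\xi) \le p_ku_k(\xi_i) \le h(\xi_i) = 1\text{.}
  \end{align*}
\end{proof}

\begin{prop}
  \label{prop:near}
  We have $|J_1| \le 2d-\ell$.
\end{prop}
\begin{proof}
  As $h$ lies in the interior of $\cone(\Um)$, the image of $\Um$
  generates the space $\Nm^*/\lspan_\R(u_1,\dots,u_\ell)$ as a convex
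  cone. By Steinitz's theorem (see~\cite{steinitz}), a set generating
  $\R^e$ as a convex cone contains a subset of at most $2e$ elements
  which does the same. Let $\Um' \subseteq \Um$ consist of such a
  subset together with $u_1,\dots,u_\ell$. Then we have
  $|\Um'| \le 2(d-\ell)+\ell$.

  Let $j \in J_1$. Then we have $h(\xi_j) = 0$ and $\xi_j \ne 0$.
  Either some $u_k$ is negative on $\xi_j$, or all of them vanish on
  $\xi_j$. In the second case, $\xi_j$ defines a nonzero linear form
  on the above quotient. In both cases we find $u \in \Um'$ with
  $u(\xi_j) < 0$. Proposition~\ref{prop:local}(4) gives
  $a_j(\sigma_u) < 1$. As levels are integers, we obtain
  $a_j(\sigma_u) = 0$, hence $\lambda_j \in U_{\sigma_u}$.

  Therefore the linearly independent forms $\lambda_j$ for
  $j \in J_0\cup J_1$ lie in $U_\sigma+\sum_{u\in\Um'}U_{\sigma_u}$.
  Every summand $U_{\sigma_u}$ increases the dimension by at most $1$,
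  so that this space has dimension at most $|J_0|+|\Um'|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cartier}]
  Proposition~\ref{prop:far} gives $|J_2| \le \ell$. Together
  with~\eqref{eq:zero} and Proposition~\ref{prop:near}, we obtain
  \begin{align*}
    \dim\CDiv(X,B) = |J_0|+|J_1|+|J_2| \le d+(2d-\ell)+\ell = 3d\text{.}
  \end{align*}
  By Proposition~\ref{prop:levels}, every nonzero level is at least
  $r$. Hence Proposition~\ref{prop:far} also gives
  $(r-1)(|J|-|J_0|) \le \ell \le d$, and (2) follows
  from~\eqref{eq:zero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:picard} and
  Corollary~\ref{cor:open}]
  Let $X^\circ \coloneqq X\setminus\lfloor B\rfloor$, and let $e$ be
  the dimension of the space of $\Q$-principal divisors supported on
  $\lfloor B\rfloor$. The kernel of the restriction map
  $\Pic(X)_\Q \to \Cl(X^\circ)_\Q$ is the image of $\CDiv(X,B)$. By
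  Theorem~\ref{th:cartier}, we obtain
  \begin{align*}
    \rho_X \le 3d - e + \rank\Cl(X^\circ)\text{,}
  \end{align*}
  which proves the corollary. The theorem follows from
  \begin{align*}
    \rank\Cl(X^\circ)-e = \rank\Cl(X)-|\Delta_X| = c(X,B)-\dim X\text{.}
  \end{align*}
\end{proof}

\section{Examples}
\label{sec:examples}

We conclude by showing that the bounds are attained and that the
assumptions are needed.

\begin{example}
  Let $S_3$ be the del Pezzo surface of degree $6$, and let $Z$ be a
  Fano manifold with a klt boundary. On $X \coloneqq (S_3)^k\times Z$
  we take the product $B$ of the toric boundaries and the boundary on
  $Z$. Then we have $d(X,B) = 2k$ and $\dim\CDiv(X,B) = 6k$. Moreover,
  we have $\rho_X = 4k+\rho_Z$ and $c(X,B) = \dim Z+\rho_Z$. Hence
  equality holds in Theorem~\ref{th:cartier}(1) and in the first
  inequality of Theorem~\ref{th:picard}. Equality in
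  Theorem~\ref{th:cartier}(2) holds for $(\Pd^{r-1})^k$ with its toric
  boundary.
\end{example}

\begin{example}
  Theorem~\ref{th:cartier} does not hold for Weil divisors. The fan
  over the faces of the cube $[-1,1]^n$ defines a Gorenstein toric
  Fano variety whose toric boundary has $2^n$ components, while
  $d(X,B) = n$.
\end{example}

\begin{example}
  If $-K_X$ is only assumed to be $\Q$-Cartier, there is no bound for
  $d = 2$, since a lattice polygon with primitive vertices and the
  origin in its interior can have arbitrarily many vertices. If $-K_X$
  is only assumed to be nef and big, there is no linear bound: the
  toric variety of the Weyl chambers of type $A_n$ is a smooth weak
  Fano variety with $2^{n+1}-2$ invariant prime divisors
  (see~\cite{bb}). Finally, del Pezzo surfaces of degree at most $5$
  show that the term $c(X,B)$ cannot be omitted from the inequality
  $\rho_X \le 2\dim X+c(X,B)$.
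\end{example}

\end{document}
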